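\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\ee}{\epsilon}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\cal F}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\begin{center}
{\Large\bf An elementary estimate of the probability\\[.5ex]
that a Wiener sausage covers a segment}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}

{\bf ABSTRACT:}

\noindent Let $P_\ee$ be the probability that a planar Brownian path of
unit duration passes within $\ee$ of every point of $[0,1]\times\{0\}$.
Pemantle's four estimates for complete and partial covering are derived
from the Gaussian density and the strong Markov property, with slightly
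better upper bounds. One further step shows that $-\log P_\ee$ has the
exact order $|\log\ee|^4$.

\section{Introduction}

Let $\{B_t\}$ be a Brownian motion in the plane with its usual filtration
$\{\F_t\}$. It starts at $z$ under $\P_z$ and at the origin under $\P$.
Write $B[s,t]$ for the set it traces between times $s$ and $t$, and put
$R=B[0,1]$. The closed $\ee$-neighborhood of a set $A$ is denoted $A_\ee$,
so that $R_\ee$ is the Wiener sausage. Length on a line is denoted $m$.

A Brownian trace is rich in small configurations. Run for all time, the
path almost surely contains a translate of any countable set named in
advance~\cite{KMY}. Much less is known about the curves inside it. Their
least possible dimension, for instance, is undetermined; see~\cite{Sh} for
a recent account. Pemantle~\cite{Pe} proved in 1997 that none of these
curves is a line segment. He did so by estimating
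$$P_\ee=\P[R_\ee\supseteq l_0],\qquad l_0=[0,1]\times\{0\},$$
together with the probability that a given fraction of a segment is
covered. His upper bounds come from the martingale of conditional
expectations of the covered length. Controlling its quadratic variation
takes a coupling with an $h$-process, It\^o calculus for a mixture of
stopped martingales, gradient estimates for hitting probabilities in a
strip, and a tail bound for maximal local time. I know of no other proof.
The purpose of this note is to prove his theorem, in the following slightly
stronger form, without any of these tools.

\begin{thm}\label{th main}
There are constants $c,C>0$ with the following property. If
$0<\ee\le1/e$, then
\begin{equation}\label{eq up}
P_\ee\le2\exp(-c|\log\ee|^2)
\end{equation}
and
\begin{equation}\label{eq low}
P_\ee\ge\exp(-C|\log\ee|^4).
\end{equation}
If moreover $l\subseteq[0,1]^2$ is a segment with $m(l)\le1$, and
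$\Xi=m(R_\ee\cap l)$, then every $\theta\in(0,1)$ satisfies
\begin{equation}\label{eq uppart}
\P[\Xi\ge\theta]\le2\exp(-c\,\theta^2|\log\ee|^2)
\end{equation}
and
\begin{equation}\label{eq lowpart}
\P[\Xi\ge\theta\,m(l)]\ge
\exp\Big(-C\Big|\log\frac{1-\theta}{3}\Big|^2|\log\ee|^2\Big).
\end{equation}
In~(\ref{eq uppart}) the segment may in fact have any length and position.
\end{thm}
As in~\cite{Pe}, this has the following consequence.
\begin{thm}[Pemantle]\label{th line}
Almost surely, $B[0,\infty)$ meets every line in a set of length zero.
\end{thm}
The method also closes the gap between~(\ref{eq up}) and~(\ref{eq low}).
This last result is new as far as I know, and is not used in proving the
first two.
\begin{thm}\label{th sharp}
Let $l=l_0$. There is a $c'>0$ such that for all small $\ee$ and all
$\theta\in(0,1-\ee]$,
$$\P[\Xi\ge\theta]\le2\exp\big(-c'|\log(1-\theta)|^2|\log\ee|^2\big).$$
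In particular $P_\ee\le2\exp(-c'|\log\ee|^4)$.
\end{thm}

{\em Remarks:}

\noindent 1. Theorem~\ref{th main} contains Theorem~1.1 of~\cite{Pe}, where
the exponents in~(\ref{eq up}) and~(\ref{eq uppart}) are divided by
$\log^2|\log\ee|$. The factor 2 in~(\ref{eq uppart}) does not appear there.
It is absorbed by halving $c$ as soon as $\theta|\log\ee|$ exceeds a
constant, hence for each $\theta$ once $\ee$ is small. Some such proviso is
needed in any version, since $\Xi\ge\ee$ surely when $l=l_0$. Likewise the
factor $m(l)$ in~(\ref{eq lowpart}) equals 1 in the case $l=l_0$ proved
in~\cite{Pe}, and is inserted here because $\Xi$ cannot exceed $m(l)$.

\smallskip\noindent 2. The upper bounds rest on one first moment: from any
starting point, the length covered in time $1/n$ has mean
$O(n^{-1/2}/|\log\ee|)$. A uniform bound on the mean gives an exponential
moment, and one then multiplies over $n\approx\theta^2|\log\ee|^2$ time
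intervals. This answers the question of Peres, recorded in~\cite{Pe}, which
asks for an elementary proof that $P_\ee=o(\ee^2)$.

\smallskip\noindent 3. The ingredients are classical. The passage from means
to exponential moments is due to Kac~\cite{Ka} and Khas'minskii~\cite{Kh}.
It is a standard tool for the range of a random walk~\cite{LR}, where it has
also been combined with a subdivision of time~\cite{BCR}; see~\cite{Le} for
general inequalities of the same type. Reading hitting probabilities off
occupation times is equally standard. The strategy for the lower bounds,
steering the path through $n^2$ disks of radius $1/n$, is Pemantle's. Here
the steps are conditioned one at a time, which removes the need for
Brownian bridges, and~(\ref{eq low}) is deduced from~(\ref{eq lowpart}).

\medskip
Section~2 sets out two lemmas. The first is a calculation with the Gaussian
density, carried out in the appendix. The upper and lower bounds of
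Theorem~\ref{th main} are drawn from them in Sections~3 and~4, and
Section~5 is devoted to Theorem~\ref{th sharp}. First, for completeness,
here is a version of Pemantle's deduction of Theorem~\ref{th line}.

\medskip\noindent{\sc Proof of Theorem~\ref{th line} from
Theorem~\ref{th main}:} By scaling and countable additivity, it is enough to
fix $M$ and $\theta\in(0,1)$ and to rule out a unit segment
$[y,z]\subseteq[-M,M]^2$ with $m(R\cap[y,z])\ge2\theta$. Given such a
segment and $\ee\le1/4$, choose $y',z'\in\ee\Z^2$ within $\ee$ of $y,z$. The
affine map from $[y,z]$ onto $[y',z']$ moves no point by more than $\ee$ and
multiplies length by at least $1/2$. Hence $m(R_\ee\cap[y',z'])\ge\theta$.
There are $O(\ee^{-4})$ possible pairs $(y',z')$, so by~(\ref{eq uppart})
the probability that one of them has this property tends to zero with
$\ee$. \done

\section{Hitting and moment lemmas}

From now on $\ee\le1/e$, and
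$$L=|\log\ee|,\qquad \tau_x=\inf\{t\ge0:|B_t-x|\le\ee\},\qquad
g_t(z,x)=\int_0^t\P_z[\,|B_s-x|\le\ee\,]\,ds .$$
Each $\tau_x$ is finite, by recurrence.

\begin{lem}\label{lem hit}
For $x,z\in\R^2$ and $\ee\le t\le1$,
\begin{equation}\label{eq hit}
\frac{g_t(z,x)}{2\ee^2L}\le\P_z[\tau_x\le t]\le
\frac{15\,g_{2t}(z,x)}{\ee^2L}.
\end{equation}
Consequently, with $\kappa\in(0,1)$ an absolute constant,
\begin{quote}
$(i)$ $\E_z\,m(B[0,t]_\ee\cap l)\le70\sqrt t/L$ for every segment $l$;

$(ii)$ $\P_z[\tau_x\le1/2]\ge\kappa/L$ whenever $|z-x|\le4$.
\end{quote}
\end{lem}

For the second lemma, let $\{T_\alpha\}$ be finite stopping times indexed by
a space with a finite measure $\mu$. Assume that $\one\{T_\alpha\le t\}$ is
a jointly measurable function of $\alpha$ and the path up to time $t$, and
put
$$N[s,t]=\mu\{\alpha:s\le T_\alpha\le t\}.$$

\begin{lem}\label{lem tail}
Let $a,v>0$ and $n=\lceil v^2\rceil$. If
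$\E(N[S,S+1/n]\mid\F_S)\le a/\sqrt n$ for every finite stopping time $S$,
then
$$\P[\,N[0,1]\ge2av\,]\le2e^{-v^2/4}.$$
\end{lem}

\noindent{\sc Proof:} Put $b=a/\sqrt n$ and fix $s\ge0$. Define
$$G_k=\{s\le T_{\alpha_1}\le\cdots\le T_{\alpha_k}\le s+1/n\},\qquad
Z_k=\int\one_{G_k}\,d\mu(\alpha_1)\cdots d\mu(\alpha_k).$$
Any $k$ times can be listed in nondecreasing order, so
$N[s,s+1/n]^k\le k!\,Z_k$. By hypothesis $\E(Z_1\mid\F_s)\le b$. With
$S=T_{\alpha_k}\vee s$, the event $G_k$ lies in $\F_S$ and
$$\int\one_{G_{k+1}}\,d\mu(\alpha_{k+1})\le\one_{G_k}\,N[S,S+1/n].$$
Condition on $\F_S$, then on $\F_s$, and integrate over
$\alpha_1,\ldots,\alpha_k$, to get
$\E(Z_{k+1}\mid\F_s)\le b\,\E(Z_k\mid\F_s)$. Thus $\E(Z_k\mid\F_s)\le b^k$,
and the exponential series gives
$$\E\big(e^{N[s,s+1/n]/(2b)}\mid\F_s\big)\le\sum_{k\ge0}2^{-k}=2 .$$
Since $N[0,1]\le\sum_{i=1}^nN[(i-1)/n,i/n]$, conditioning $n$ times yields
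$\E\,e^{N[0,1]/(2b)}\le2^n$. By Markov's inequality the probability in
question is at most
$2^ne^{-v\sqrt n}\le2^{v^2+1}e^{-v^2}\le2e^{-v^2/4}$. \done

\section{Proof of the upper bounds}

Let $l$ be any segment and let $0<\theta\le1$. Apply Lemma~\ref{lem tail} to
the times $\{\tau_x:x\in l\}$, with
$$\mu=m,\qquad a=70/L,\qquad v=\theta L/140 .$$
Here $N[0,1]=\Xi$ and $N[S,S+1/n]\le m(B[S,S+1/n]_\ee\cap l)$. Also
$n\le1+L^2/2\le1/\ee$, so the hypothesis follows from the strong Markov
property and Lemma~\ref{lem hit}$(i)$ with $t=1/n$. The conclusion reads
$$\P[\Xi\ge\theta]\le2\exp\big(-(\theta L/280)^2\big).$$
This is~(\ref{eq uppart}), and the case $l=l_0$, $\theta=1$
gives~(\ref{eq up}). \done

\section{Proof of the lower bounds}

Let $\gamma:[0,1]\to\R^2$ travel at constant speed straight from the origin
to one end of $l$, and then along $l$. Its speed is at most $\sqrt2+1<3$.
For an integer $n\ge1$, chosen below, set
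$$t_j=j/n^2,\qquad H_j=\{|B_{t_j}-\gamma(t_j)|\le1/n\}\qquad
(0\le j\le n^2).$$
The event $H_0$ is certain. Let
$$p=\min\big\{\P_z[\,|B_s|\le1\,]:|z|\le4,\ 1/2\le s\le1\big\}>0 .$$
On $H_{j-1}$ the point $B_{t_{j-1}}$ is within $4/n$ of $\gamma(t_j)$, so
$\P[H_j\mid\F_{t_{j-1}}]\ge p$ there by scaling. Define $\Q$ by
$$\frac{d\Q}{d\P}=\prod_{j=1}^{n^2}D_j,\qquad
D_j=\frac{\one_{H_j}}{\P[H_j\mid\F_{t_{j-1}}]} .$$
Each $D_j$ has conditional mean 1, so $\Q$ is a probability measure. The
product vanishes unless every $H_j$ occurs, and then no factor exceeds
$1/p$. Therefore
\begin{equation}\label{eq cost}
\P\ge p^{n^2}\,\Q .
\end{equation}

The next step is to see that under $\Q$ a given point $x\in l$ is likely to
be covered. Let $E_j$ be the event that $x\in B[t_{j-1},t_j]_\ee$. The curve
$\gamma$ visits $x$ during some interval $[(i-1)/n,i/n]$, and stays within
$3/n$ of $x$ throughout it. Consider one of the $n$ steps $[t_{j-1},t_j]$
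that make up this interval, and rescale it by setting
$$W_s=n(B_{t_{j-1}+s/n^2}-x),\qquad w=n(\gamma(t_j)-x).$$
Then $|w|\le3$, $H_j=\{|W_1-w|\le1\}$, and $|W_0|\le4$ on $H_{j-1}$. From
such a start, by Lemma~\ref{lem hit}$(ii)$, the Brownian motion $W$ comes
within $\ee$ of the origin by time $1/2$ with probability at least
$\kappa/L$. This forces $E_j$. At that moment $W$ is within 4 of $w$, so
$H_j$ follows with conditional probability at least $p$. Hence, on
$H_{j-1}$,
$$\E(D_j\one_{E_j^c}\mid\F_{t_{j-1}})
=1-\frac{\P[E_j\cap H_j\mid\F_{t_{j-1}}]}{\P[H_j\mid\F_{t_{j-1}}]}
\le1-\frac{p\kappa}{L}.$$
Off $H_{j-1}$ the preceding factor $D_{j-1}$ is zero. For all other steps
the left side is at most 1. Conditioning successively from the last step to
the first gives
$$\Q[x\notin R_\ee]=\E\prod_{j=1}^{n^2}D_j\one_{E_j^c}\le e^{-np\kappa/L}.$$

Now put $\lambda=\log(3/(1-\theta))$ and
$n=\lceil\lambda L/(p\kappa)\rceil$, so that the right side is at most
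$(1-\theta)/3$. By Fubini's theorem the uncovered length $m(l)-\Xi$ has
$\Q$-mean at most $(1-\theta)m(l)/3$. Markov's inequality gives
$\Q[\Xi\ge\theta\,m(l)]\ge2/3$, and so by~(\ref{eq cost}),
$$\P[\Xi\ge\theta\,m(l)]\ge\tfrac23\,p^{n^2}.$$
Since $\lambda L\ge1$, this is at least $\exp(-C\lambda^2L^2)$, which
is~(\ref{eq lowpart}).

Finally, suppose that $m(l_0\setminus R_{\ee/2})\le\ee/4$. Then every
subsegment of $l_0$ of length $\ee/2$ meets $R_{\ee/2}$, and hence
$R_\ee\supseteq l_0$. So~(\ref{eq low}) follows, after enlarging $C$,
from~(\ref{eq lowpart}) with radius $\ee/2$ and $\theta=1-\ee/4$. This
completes the proof of Theorem~\ref{th main}. \done

\section{Proof of sharpness}

Covered length gives too little weight to the last uncovered points. To
prove Theorem~\ref{th sharp}, cut $l_0$ into short blocks and count instead
how often the uncovered part of each block is halved. This count was
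suggested by the harmonic sum in Matthews' bound for cover times~\cite{Ma}.
Blocks of polynomial size are familiar from work on unusually fast covering
of the torus~\cite{CGPV}.

Throughout the section $\ee$ is small, and
$$K=\lfloor L/200\rfloor,\qquad r=2^{-K}.$$
One more consequence of~(\ref{eq hit}) is needed. It too is checked in the
appendix.

\begin{lem}\label{lem half}
If $U\subseteq l_0$ is a Borel set with $m(U)\ge r^2$, then for every $z$,
$$\P_z[\,m(B[0,1]_\ee\cap U)\ge m(U)/2\,]\le1/2 .$$
\end{lem}

\noindent{\sc Proof of Theorem~\ref{th sharp}:} Divide $l_0$ into $1/r$
blocks of length $r$. For a block $I$ and $1\le k\le K$, let
$$u_I(t)=m\{x\in I:\tau_x>t\},\qquad
T_{I,k}=\min\{t\ge0:u_I(t)\le2^{-k}r\}.$$
The process $u_I$ is adapted, right continuous and decreases to zero, so
these are finite stopping times. Give each pair $(I,k)$ mass $r$, and define
$N$ as in Section~2. Each $T=T_{I,k}$ has two properties.

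First, $B_T\in I_\ee$. Otherwise the path would avoid $I_\ee$ at all times
near $T$. Then $u_I$ would be constant near $T$, and equal to $r$ if $T=0$,
contrary to the definition of $T$.

Second, for $k<K$,
\begin{equation}\label{eq next}
\P[T_{I,k+1}\le T+1\mid\F_T]\le1/2 .
\end{equation}
Indeed, the set $U=\{x\in I:\tau_x\ge T\}$ is known at time $T$. Since
$u_I>2^{-k}r$ before $T$, it has $m(U)\ge2^{-k}r\ge r^2$. If
$T_{I,k+1}\le T+1$ then $B[T,T+1]_\ee$ covers at least half of $U$, so
Lemma~\ref{lem half} applies.

Let $S$ be a finite stopping time, let $2r\le t\le1$, and put $J=[S,S+t]$.
Let $\nu_I$ be the number of $k$ with $T_{I,k}\in J$, and let $V_I$ be the
event that the path visits $I_\ee$ during $J$. The values of $k$ counted by
$\nu_I$ are consecutive, so the first property gives
$$\nu_I\le\one_{V_I}+
\sum_{k<K}\one\{T_{I,k}\in J,\ T_{I,k+1}\le T_{I,k}+1\}.$$
For $G\in\F_S$ the event $G\cap\{T_{I,k}\in J\}$ lies in $\F_{T_{I,k}}$.
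Hence by~(\ref{eq next}) the sum has mean at most
$\frac12\E(\nu_I\mid\F_S)$ given $\F_S$. As $\nu_I\le K$, it follows that
$\E(\nu_I\mid\F_S)\le2\P[V_I\mid\F_S]$. On $V_I$ the whole of $I$ lies in
$B[S,S+t]_{2r}$, because $\ee\le r$. Summing over blocks and using
Lemma~\ref{lem hit}$(i)$ with radius $2r$ gives
\begin{equation}\label{eq rate}
\E(N[S,S+t]\mid\F_S)\le2\,\E\big(m(B[S,S+t]_{2r}\cap l_0)\mid\F_S\big)
\le a\sqrt t,
\end{equation}
where $a=140/|\log2r|$ is of order $1/L$.

It remains to see that $N[0,1]$ is large when $\Xi\ge\theta$. Put
$\beta=|\log(1-\theta)|\le L$. If $\beta\le800$ then
$\theta\ge\beta/(1+\beta)\ge\beta/801$ and~(\ref{eq uppart}) already
suffices, so assume $\beta>800$. Let $k_I$ be the number of $k$ with
$T_{I,k}\le1$. Either $k_I=K$ or $u_I(1)>2^{-k_I-1}r$, and in both cases
$2^{-k_I}\le r+2u_I(1)/r$. Since $N[0,1]$ is the average of the $k_I$,
Jensen's inequality shows that on $\{\Xi\ge\theta\}$,
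$$2^{-N[0,1]}\le r\sum_I2^{-k_I}\le r+2e^{-\beta}\le4\cdot2^{-\beta/200}.$$
Thus $N[0,1]\ge\beta/200-2\ge\beta/400$ on this event. Apply
Lemma~\ref{lem tail} with $v=\beta/(800a)$, which is of order $\beta L$.
Since $n=O(L^4)$ is less than $1/(2r)$ for small $\ee$, the hypothesis is
supplied by~(\ref{eq rate}). Hence $\P[\Xi\ge\theta]\le2e^{-v^2/4}$, as
required. The bound on $P_\ee$ is the case $\theta=1-\ee$. \done

\section{Appendix: proofs of the hitting estimates}

Write $\Delta$ for the closed disk of radius $\ee$ about $x$.

\medskip\noindent{\sc Proof of Lemma~\ref{lem hit}:} If $B_0=y\in\Delta$ and
$s\ge\ee^2$, the density of $B_s$ on $\Delta$ lies between
$e^{-2}/(2\pi s)$ and $1/(2\pi s)$. Since
$L\le\int_{\ee^2}^tds/s\le2L$ and $2e^2<15$, it follows that
$$\ee^2L/15\le g_t(y,x)\le\ee^2+\ee^2L\le2\ee^2L .$$
Consider the random variable
$$\one\{\tau_x\le t\}\int_{\tau_x}^{\tau_x+t}\one_\Delta(B_s)\,ds .$$
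By the strong Markov property, its mean is $\P_z[\tau_x\le t]$ times a
number between $\ee^2L/15$ and $2\ee^2L$. On the other hand, it is at least
the time spent in $\Delta$ before $t$ and at most the time spent there
before $2t$. Its mean therefore lies between $g_t(z,x)$ and $g_{2t}(z,x)$.
This proves~(\ref{eq hit}).

For $(i)$, note that the $\ee$-disk about $B_s$ meets $l$ in length at most
$2\ee$. It meets $l$ at all only if the coordinate of $B_s$ normal to $l$
falls in a certain interval of length $2\ee$. Hence
$$\int_lg_{2t}(z,x)\,dm(x)\le
\int_0^{2t}2\ee\cdot\frac{2\ee}{\sqrt{2\pi s}}\,ds=8\ee^2\sqrt{t/\pi}.$$
Now integrate~(\ref{eq hit}) over $x\in l$ and use $120/\sqrt\pi<70$.

For $(ii)$, the density of $B_s$ on $\Delta$ is at least $e^{-50}/\pi$ when
$1/4\le s\le1/2$. So $g_{1/2}(z,x)\ge e^{-50}\ee^2/4$, and~(\ref{eq hit})
applies. \done

\noindent{\sc Proof of Lemma~\ref{lem half}:} Let $\rho=r^2/16$, which
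exceeds $2\ee$ for small $\ee$. If $|x-z|\ge\rho$, the density of $B_s$ on
$\Delta$ is at most
$$\frac{e^{-\rho^2/(8s)}}{2\pi s}\le\frac1{2\pi(s+\rho^2/8)} .$$
Thus $g_2(z,x)\le\frac12\ee^2\log(1+16/\rho^2)$. Since
$16/\rho^2=2^{4K+12}$, inequality~(\ref{eq hit}) gives
$$\P_z[\tau_x\le1]\le\frac{15\,(4K+13)\log2}{2L}.$$
The right side tends to $0.15\log2<1/8$ as $\ee\to0$. The points of $U$
within $\rho$ of $z$ have total length at most $2\rho\le m(U)/8$. So for
small $\ee$ the covered part of $U$ has mean length at most $m(U)/4$, and
Markov's inequality finishes the proof. \done

\end{document}
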